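\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{theor}{Theorem}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Um}{\mathrm{Um}}
\newcommand{\Er}{\mathrm{E}}
\newcommand{\Hk}{\mathcal{H}(k)}
\newcommand{\Sm}{\mathsf{Sm}_k}
\newcommand{\Ys}{\mathscr{Y}}
\newcommand{\Zs}{\mathscr{Z}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}

\title{Unimodular rows and the twice-punctured affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We give a short proof of Lerbet's theorem that, for a smooth algebra $A$ of
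dimension $d\leqslant 2n-4$ over any field, van der Kallen's group
$\Um_n(A)/\Er_n(A)$ is the motivic cohomotopy group
$[\Spec A,\A^n\setminus 0]_{\A^1}$. The complement of two rational points in
$\A^n$ is a wedge of two copies of $\A^n\setminus 0$, and van der Kallen's
addition formula is the fold map of this wedge. Checking this takes one
Zariski cover of the affine line and three polynomial homotopies.
\end{abstract}

\section{Introduction}

\subsection*{Some history}

\paragraph*{Unimodular rows.}
Let $A$ be a commutative Noetherian ring of Krull dimension $d$. When
$d\leqslant 2n-4$, the orbits of the elementary group $\Er_n(A)$ on the set
$\Um_n(A)$ of unimodular rows form an abelian group. This is due to van der
Kallen \cite{vdK83,vdK89}, who later showed in \cite{vdK02} that a single
formula describes the law:
\begin{equation}\label{MS3}
[x,a_2,\ldots,a_n]+[1-x,a_2,\ldots,a_n]=[x(1-x),a_2,\ldots,a_n].
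\end{equation}

\paragraph*{Cohomotopy.}
The model for this group is Borsuk's cohomotopy group \cite{Bor36}, in which
two maps to a sphere are added by lifting the pair to a wedge of two spheres
and folding. According to \cite[\S 3]{vdK02}, it was Gabber who observed that
\eqref{MS3} holds in Borsuk's groups. Asok and Fasel \cite{AF22} carried
Borsuk's construction over to the $\A^1$-homotopy category of Morel and
Voevodsky \cite{MV99}. In particular, $[X,\A^n\setminus 0]_{\A^1}$ is an abelian
group for every smooth scheme $X$ of dimension at most $2n-4$ over a field.

\paragraph*{The comparison theorem.}
If $X=\Spec A$ is smooth over a field $k$, a unimodular row is a morphism
$X\to\A^n\setminus 0$, and taking its homotopy class gives a map
\[
\Psi:\Um_n(A)/\Er_n(A)\longrightarrow[X,\A^n\setminus 0]_{\A^1}.
\]
Results of Fasel \cite{Fas11} and of Asok, Hoyois and Wendt \cite{AHW18} show
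that $\Psi$ is bijective. Fasel also verified \eqref{MS3} in Milnor--Witt
$\mathrm{K}$-cohomology \cite[\S 4.1]{Fas11}. The compatibility of $\Psi$ with
the two group laws was established by Lerbet.

\begin{theor}[{\cite[Theorem 5.1]{Ler24}; Theorem \ref{main} below}]
If $d\leqslant 2n-4$, then $\Psi$ is an isomorphism of groups.
\end{theor}

Lerbet's proof is the only earlier one known to us. It models the fold map on
a Jouanolou device of an open subscheme
$V_{2n}\subseteq(\A^n\setminus 0)\times(\A^n\setminus 0)$. To compare maps into
$V_{2n}$ with maps into the product, it bounds the connectivity of the
inclusion, using $\A^1$-chain connectedness, the motivic van Kampen theorem,
homotopy purity and the motivic Blakers--Massey theorem, and then applies
obstruction theory. Our comparison of the two laws needs none of these tools.

\subsection*{Structure of the proof}

Section \ref{facts} lists the formal properties of $\A^1$-weak equivalences
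that we use. Sections \ref{rows} and \ref{coh} recall the two group laws that
appear in the statement. The proof is in Section \ref{proof} and has two parts.
\begin{itemize}
\item Bijectivity is deduced from \cite{Fas11} and \cite{AHW18}, as in
\cite{Ler24}. Nothing in this part is new.
\item For additivity, we work with the scheme on which the left-hand side of
\eqref{MS3} is universally defined, namely the complement $W$ of
$(0,0,\ldots,0)$ and $(1,0,\ldots,0)$ in $\A^n$. We show that $W$ is itself a
wedge of two copies of $\A^n\setminus 0$, and that the three rows in
\eqref{MS3} are the two projections and the fold map. Relation \eqref{MS3}
then becomes the definition of Borsuk's sum.
\end{itemize}

The second part is an algebraic version of the classical fact that a
twice-punctured Euclidean space is a wedge of two spheres, and it gives a
motivic form of Gabber's observation. The idea of looking at the addition
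formula after inverting $x$ or $1-x$ is present in \cite[\S 4]{vdK02}. The row
called $fj$ below already occurs in the proof of \cite[Lemma 5.8]{Ler24}, where
it is reduced by elementary operations. Algebraic pinch maps for
$\mathbb{P}^1$, in a similar spirit, are studied in \cite{Caz12,IMSTW24}.

\section{Notation and facts from $\A^1$-homotopy theory}\label{facts}

\paragraph*{Spaces.}
The field $k$ is arbitrary, and $\Sm$ is the category of smooth separated
$k$-schemes of finite type. A \emph{space} is a simplicial presheaf on $\Sm$.
Pushouts, quotients and wedge sums are formed in presheaves, and \emph{weak
equivalence} means $\A^1$-weak equivalence. We write $\Hk$ for the homotopy
category and $[-,-]_{\A^1}$ for its morphism sets. A \emph{naive homotopy} is a
morphism $\Ys\times\A^1\to\Zs$; its ends are its restrictions to $t=0$ and
$t=1$, where $t$ is the coordinate on $\A^1$.

We use the injective model structure, whose cofibrations are the
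monomorphisms. The following facts are standard; see \cite{MV99}, the
preliminaries of \cite{AF22} and, for (F2), \cite[Lemma 5.2.6]{Hov99}.
\begin{itemize}
\item[(F1)] Morphisms that are isomorphisms on Nisnevich stalks are weak
equivalences, and so are the projections $\Ys\times\A^m\to\Ys$. Hence the two
ends of a naive homotopy are equal in $\Hk$.
\item[(F2)] Consider diagrams $\Ys_0\leftarrow\Ys_{01}\rightarrow\Ys_1$ whose
left arrow is a monomorphism. A termwise weak equivalence between two such
diagrams induces a weak equivalence of pushouts. In particular, if a
monomorphism is a weak equivalence, so is every pushout of it.
\item[(F3)] The functor from spaces to $\Hk$ preserves finite products.
\end{itemize}

\paragraph*{Spaces over the affine line.}
For a space $\Ys$ over $\A^1$ and an open subset $U\subseteq\A^1$, put
$\Ys_U=\Ys\times_{\A^1}U$. This operation commutes with pushouts, since it does
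so for sets.

\begin{lem}\label{local}
Let $\A^1=U\cup V$ be an open cover and let $\varphi:\Ys\to\Zs$ be a morphism of
spaces over $\A^1$. If $\varphi_U$, $\varphi_V$ and $\varphi_{U\cap V}$ are weak
equivalences, then so is $\varphi$.
\end{lem}

\begin{proof}
The pushout of $\Ys_U\leftarrow\Ys_{U\cap V}\rightarrow\Ys_V$ is the subpresheaf
$\Ys_U\cup\Ys_V$ of $\Ys$. It has the same stalks as $\Ys$, because a morphism
from a local scheme to $\A^1$ factors through $U$ or through $V$. The same
holds for $\Zs$, and we conclude by (F1) and (F2).
\end{proof}

\section{Unimodular rows}\label{rows}

A row of elements of a commutative ring $A$ is \emph{unimodular} if its entries
generate the unit ideal. We write rows of length $n$ as $(x,a)$, with $x\in A$
and $a\in A^{n-1}$, and we write $[x,a]$ for the $\Er_n(A)$-orbit of a
unimodular row.

Let $A$ be Noetherian of Krull dimension $d$. If $d\leqslant n-2$, there is only
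one orbit, by Bass's stable range theorem \cite{Bas64} (see also
\cite[\S 1]{vdK83}). Otherwise we use the following description of van der
Kallen's law.

\begin{theo}[{\cite[Lemma 3.2 and Theorem 3.3]{vdK02}}]\label{vdk}
Suppose that $2\leqslant d\leqslant 2n-4$. Any two elements of the abelian group
$\Um_n(A)/\Er_n(A)$ can be written as $[x,a]$ and $[1-x,a]$ for some $x\in A$
and $a\in A^{n-1}$, and their sum is then $[x(1-x),a]$.
\end{theo}

\section{Cohomotopy groups}\label{coh}

Put $S=\A^n\setminus 0$, with base point $(0,\ldots,0,1)$. For any pointed space
$\Ys$, we denote the two projections and the fold map $\Ys\vee\Ys\to\Ys$ by
\[
p_0=(\Id,*),\qquad p_1=(*,\Id),\qquad \nabla=(\Id,\Id).
\]

\begin{theo}[{\cite[Propositions 1.2.3 and 1.2.5]{AF22}}]\label{borsuk}
Let $n\geqslant 3$ and let $X\in\Sm$ have dimension at most $2n-4$. The
inclusion $S\vee S\to S\times S$ induces a bijection
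$[X,S\vee S]_{\A^1}\to[X,S\times S]_{\A^1}$. Its inverse, followed by
$\nabla_*$, is an abelian group law on $[X,S]_{\A^1}$.
\end{theo}

This is the law meant in the comparison theorem. By (F3), the image of
$\ell:X\to S\vee S$ in $[X,S\times S]_{\A^1}$ is the pair $(p_0\ell,p_1\ell)$.
So the definition of the law reads
\begin{equation}\label{sum}
p_0\ell+p_1\ell=\nabla\ell\qquad\text{for every }\ell\in[X,S\vee S]_{\A^1}.
\end{equation}

\section{Comparing the two group laws}\label{proof}

\begin{theo}\label{main}
Let $k$ be a field, let $X=\Spec A$ be a smooth affine $k$-scheme of Krull
dimension $d$, and let $n$ be an integer with $d\leqslant 2n-4$. Then
\[
\Psi:\Um_n(A)/\Er_n(A)\longrightarrow[X,\A^n\setminus 0]_{\A^1}
\]
is an isomorphism from van der Kallen's group to the motivic cohomotopy group.
\end{theo}

The map $\Psi$ is well defined because $I_n+t\lambda E_{ij}$ is a naive homotopy
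from the identity to the elementary matrix $I_n+\lambda E_{ij}$.

\subsection{Bijectivity of $\Psi$}

This part rests on two known results. In both, $X=\Spec A$ is a smooth affine
scheme over an arbitrary field.

\begin{theo}[{\cite[Corollary 4.2.6]{AHW18}}]\label{ahw}
The set $[X,S]_{\A^1}$ is the quotient of the set of $k$-morphisms $X\to S$ by
the equivalence relation generated by naive homotopies.
\end{theo}

\begin{theo}[{\cite[Theorem 2.1]{Fas11}}]\label{fasel}
If $n\geqslant 3$ and $v(t)\in\Um_n(A[t])$, then $v(0)$ and $v(1)$ lie in the same
$\Er_n(A)$-orbit.
\end{theo}

Characteristic $2$ is excluded by the conventions of \cite{Fas11}, so we recall
Fasel's argument, which does not depend on the characteristic.

\begin{proof}
Finitely generated projective $A[t]$-modules are extended from $A$ by Lindel's
theorem \cite{Lin81}, and $\GL_n(A[t])=\GL_n(A)\Er_n(A[t])$ for $n\geqslant 3$ by
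Vorst's theorem \cite{Vor81}. (For imperfect $k$, write $A$ as a filtered
colimit of smooth algebras over the prime field.) By the first result, the split
surjections $v(t),v(0):A[t]^n\to A[t]$ have isomorphic kernels, so
$v(t)=v(0)g(t)$ with $g(t)\in\GL_n(A[t])$. By the second, $g(t)=g_0h(t)$ with
$g_0\in\GL_n(A)$ and $h(t)\in\Er_n(A[t])$. Hence $v(1)=v(0)h(0)^{-1}h(1)$.
\end{proof}

Thus $\Psi$ is always surjective, and it is bijective for $n\geqslant 3$.

\subsection{Additivity of $\Psi$}

Let $n\geqslant 2$. We use coordinates $(x,a)$ on $\A^n=\A^1\times\A^{n-1}$ and
put $e=(0,\ldots,0,1)\in\A^{n-1}(k)$. Define
\[
W=\A^n\setminus\{(0,0),(1,0)\},\qquad L=\A^1\times\{e\}.
\]
The line $L$ lies in $W\subseteq S$ and contains the base point $(0,e)$. The
involution $\sigma(x,a)=(1-x,a)$ of $\A^n$ preserves $W$ and $L$. The three rows
of \eqref{MS3} are morphisms $W\to S$:
\[
f_0(x,a)=(x,a),\qquad f_1(x,a)=(1-x,a),\qquad f(x,a)=(x(1-x),a).
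\]
They satisfy $f_0\sigma=f_1$, $f_1\sigma=f_0$ and $f\sigma=f$. In the other
direction we have
\[
j:S\longrightarrow W,\qquad j(x,a)=\bigl(x,\,(1-x)a+xe\bigr).
\]
This does land in $W$, since $j(0,a)=(0,a)$ and $j(1,a)=(1,e)$.

All these morphisms send $L$ into $L$, so they induce pointed morphisms between
$\bar S=S/L$ and $\bar W=W/L$, which we mark with a bar. As $L\cong\A^1$, the
quotient maps $\pi:S\to\bar S$ and $\rho:W\to\bar W$ are weak equivalences by
(F2).

\begin{lem}\label{wedge}
The morphism
$\varepsilon=(\bar\jmath,\bar\sigma\bar\jmath):\bar S\vee\bar S\to\bar W$ is a
weak equivalence.
\end{lem}

\begin{proof}
Put $S'=\sigma(S)=\A^n\setminus\{(1,0)\}$ and $j'=\sigma j\sigma:S'\to W$. Both
$j$ and $j'$ preserve the coordinate $x$ and restrict to the identity on $L$.
They therefore define a morphism
\[
\varphi=(j,j'):P=S\sqcup_L S'\longrightarrow W
\]
of spaces over $\A^1$, the structure maps being given by $x$.

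Let $U\subseteq\A^1$ be an open subset not containing $1$. Then
$S'_U=U\times\A^{n-1}$, so the monomorphism $L_U=U\times\{e\}\to S'_U$ is a weak
equivalence. Hence so is its pushout $S_U\to P_U$. The composite
$S_U\to P_U\to W_U$ is $j_U$, which is an isomorphism with inverse
$(x,b)\mapsto\bigl(x,(b-xe)/(1-x)\bigr)$. Thus $\varphi_U$ is a weak
equivalence. By the symmetry $\sigma$, the same is true if $U$ does not contain
$0$. Lemma \ref{local}, applied to the cover by $\A^1\setminus\{0\}$ and
$\A^1\setminus\{1\}$, shows that $\varphi$ is a weak equivalence.

By (F2), the induced morphism $P/L=S/L\vee S'/L\to W/L$ is a weak equivalence
too. It becomes $\varepsilon$ when $S/L$ is identified with $S'/L$ by $\sigma$.
\end{proof}

\begin{lem}\label{homotopies}
The morphisms $\bar f_0\varepsilon$, $\bar f_1\varepsilon$ and
$\bar f\varepsilon$ from $\bar S\vee\bar S$ to $\bar S$ are naively homotopic to
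$p_0$, $p_1$ and $\nabla$ respectively.
\end{lem}

\begin{proof}
Consider the following three morphisms $S\times\A^1\to\A^n$:
\begin{align*}
F_t(x,a)&=\bigl(x,\ (1-tx)a+txe\bigr), & F_0&=\Id, & F_1&=f_0j,\\
G_t(x,a)&=\bigl(x(1-tx),\ (1-tx)a+txe\bigr), & G_0&=\Id, & G_1&=fj,\\
K_t(x,a)&=\bigl(1-x,\ e+t(1-x)(a-e)\bigr), & K_0(S)&\subseteq L, & K_1&=f_1j.
\end{align*}
They land in $S$. Indeed, at a point where the first component vanishes, there
are only two possibilities:
\begin{itemize}
\item $x=0$ (for $F$ or $G$), and the second component is $a$, which is nonzero
because $(0,a)\in S$;
\item $tx=1$ (for $G$) or $x=1$ (for $K$), and the second component is $e$.
\end{itemize}
Moreover, all three second components equal $e$ when $a=e$, so $F$, $G$ and $K$
send $L\times\A^1$ into $L$. They thus induce naive homotopies
$\bar F,\bar G,\bar K:\bar S\times\A^1\to\bar S$ that fix the base point, and any
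two of these glue to a naive homotopy on $\bar S\vee\bar S$. Now
\[
\bar f_0\varepsilon=(\bar f_0\bar\jmath,\bar f_1\bar\jmath),\qquad
\bar f_1\varepsilon=(\bar f_1\bar\jmath,\bar f_0\bar\jmath),\qquad
\bar f\varepsilon=(\bar f\bar\jmath,\bar f\bar\jmath),
\]
so the required homotopies are $(\bar F,\bar K)$, $(\bar K,\bar F)$ and
$(\bar G,\bar G)$.
\end{proof}

\begin{prop}\label{pinch}
There is an isomorphism $c:W\to S\vee S$ in $\Hk$ such that $p_0c=f_0$,
$p_1c=f_1$ and $\nabla c=f$.
\end{prop}

\begin{proof}
By Lemma \ref{wedge} and (F2), the three arrows in
\[
W\xrightarrow{\ \rho\ }\bar W\xleftarrow{\ \varepsilon\ }\bar S\vee\bar S
\xleftarrow{\ \pi\vee\pi\ }S\vee S
\]
are weak equivalences. Put $c=(\pi\vee\pi)^{-1}\varepsilon^{-1}\rho$. Lemma
\ref{homotopies} gives, in $\Hk$,
\[
\pi\nabla c=\nabla(\pi\vee\pi)c=\nabla\varepsilon^{-1}\rho=\bar f\rho=\pi f.
\]
Since $\pi$ is invertible, $\nabla c=f$. The same computation applies with
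$(p_0,f_0)$ or $(p_1,f_1)$ in place of $(\nabla,f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $d\leqslant 1$, then $d\leqslant 2n-4$ forces $d\leqslant n-2$. The source of
the surjection $\Psi$ is then a single point, so both groups are trivial.

Suppose that $d\geqslant 2$. Then $n\geqslant 3$, so $\Psi$ is bijective. By
Theorem \ref{vdk}, any two orbits can be written as $[x,a]$ and $[1-x,a]$, and
their sum is $[x(1-x),a]$. As both rows are unimodular, $(x,a)$ defines a
morphism $w:X\to W$. Applying \eqref{sum} to $\ell=cw$ and using Proposition
\ref{pinch}, we obtain
\[
\Psi[x,a]+\Psi[1-x,a]=p_0cw+p_1cw=\nabla cw=fw=\Psi[x(1-x),a].
\]
Hence $\Psi$ is a group isomorphism.
\end{proof}

\begin{rema}
Proposition \ref{pinch} does not involve $X$. The bound $d\leqslant 2n-4$ enters
only through the descriptions of the two groups in Sections \ref{rows} and
\ref{coh}.
\end{rema}

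\end{document}
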